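\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obse}[theo]{Observation}
\newtheorem{opprob}[theo]{Open Problem}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}

\title{A Strategy for Maker in the Orientation Game\\ which Beats the Random Graph Intuition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{orientation game} Maker and Breaker alternately direct the edges of $K_n$, and Maker wins if the final tournament contains a prescribed tournament on $k$ vertices. For two random players the threshold is $k=(2+o(1))\log_2 n$. Clemens, Gebauer and Liebenau showed that for optimal players the leading constant lies between $2$ and $4$, and noted that the random graph intuition points to $2$.

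We prove that the intuition fails: there is a constant $c>0$ such that, for large $n$, Maker can force \emph{any} prescribed tournament on $\lfloor(2+c)\log_2 n\rfloor$ vertices. The same holds for red/blue colorings in which both colors have density bounded away from zero, if the players color edges instead of directing them. Maker's strategy uses a cryptographic protocol for the conditional disclosure of secrets.

We also show that Breaker wins for $k\ge 3.96\log_2 n$, so neither end of the known interval is the truth.
\end{abstract}

\section{Introduction}

We consider games in which Maker and Breaker take turns at playing one edge of the complete graph $K_n$. In the \emph{clique game} Maker wants to own a large clique. Beck \cite{Beck} determined how large a clique he can get. The answer is $(2+o(1))\log n$, just as if both players moved at random. (All logarithms other than $\ln$ are binary.) The expectation that optimal play and random play lead to the same threshold is called the \emph{random graph intuition}.

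Beck asked what happens for tournaments. In his \emph{tournament game} Maker directs the edges he claims, and he has to own a copy of a given tournament on $k$ vertices. Beck showed that Maker wins for $k=(\frac12-o(1))\log n$. Gebauer \cite{Geb} raised this to $(1-o(1))\log n$, the value for two random players. Clemens, Gebauer and Liebenau \cite{CGL} then reached the optimal value $(2-o(1))\log n$. As they explain, this still agrees with random play once Maker fixes the directions in advance, since only the ownership of the edges is then left to chance.

In the \emph{orientation game} (see \cite{BKS,CGL}) ownership plays no part. Both players direct edges, and Maker wins if the final tournament contains the given tournament $T$. Let $k_o(n)$ be the largest $k$ such that Maker wins for every $T$ on $k$ vertices.

\begin{theo}[Clemens, Gebauer and Liebenau \cite{CGL}]
$(2-o(1))\log n\le k_o(n)\le(4+o(1))\log n$.
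\end{theo}

\noindent
Two random players produce a uniformly random tournament. It contains a given $T$ with probability at most $n^k2^{-\binom k2}$, which tends to zero for $k\ge2\log n+2$. Accordingly, it is noted in \cite{CGL} that the probabilistic analysis suggests the value $2$ in the following problem.

\begin{opprob}[\cite{CGL}]\label{prob}
Which constant $C\in[2,4]$ satisfies $k_o(n)=(C+o(1))\log n$?
\end{opprob}

\noindent
Our main result is that this prediction is wrong, and that it is wrong for every target.

\begin{theo}\label{main}
There is a constant $c>0$ such that for all large $n$ and every tournament $T$ on at most $(2+c)\log n$ vertices, Maker wins the orientation game for $T$ on $K_n$.
\end{theo}

\noindent
By the count above, any single tournament on $n$ vertices contains only a vanishing fraction of the labeled tournaments on $\lfloor(2+c)\log n\rfloor$ vertices. Nevertheless Maker can force whichever one is asked for, although Breaker directs half of the edges. The theorem also separates the orientation game from the tournament game in the leading term.

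The phenomenon is not special to directed graphs. In the \emph{coloring game} a move consists of coloring an edge red or blue, and both players may use both colors. Maker wins if the final coloring contains a given coloring $T$ of $K_k$. We call $T$ \emph{$p$-balanced} if each color appears on at least $p\binom k2$ edges.

\begin{theo}\label{color}
For every $0<p\le\frac12$ there is a $c>0$ such that for all large $n$, Maker wins the coloring game on $K_n$ for every $p$-balanced $T$ on $\lfloor(2+c)\log n\rfloor$ vertices.
\end{theo}

\noindent
Some balance is necessary. Suppose that $T$ has at least $(1-p)\binom k2$ red edges and that Breaker always plays blue. By the Erd\H{o}s--Selfridge theorem \cite{ES}, Breaker wins a Maker/Breaker game whose winning sets $S$ satisfy $\sum_S2^{-|S|}<\frac12$. Hence he wins here for $k\ge\frac{2(\log n+1)}{1-p}+1$. So in the coloring game the bound $(2+o(1))\log n$ holds only for targets which are almost monochromatic.

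Finally we show that the other end of the interval in Open Problem \ref{prob} is not the answer either.

\begin{theo}\label{upper}
For all large $n$, Breaker wins the orientation game and the coloring game on $K_n$ for every target on at least $3.96\log n$ vertices.
\end{theo}

\noindent
We do not determine the constant in Open Problem \ref{prob}, nor do we show that it exists. The value of $c$ given by our proof is extremely small. None of our results depends on who starts.

\paragraph{Maker's Strategy}
Maker groups some vertices into couples $(y,y')$. For another vertex $x$ he can guarantee by a pairing strategy that whenever $xy$ gets the direction he needs, so does $xy'$. Now let a copy of $T$ use a couple in place of two unrelated vertices. There are only about $n$ couples instead of $n^2$ pairs, so he loses $\log n$ bits. On the other hand, each $x$ has to pass one test instead of two, which gains one bit. If about $\frac43\log n$ vertices of the copy are treated in this way, he makes a profit.

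The difficulty is that the pairing lets Breaker decide the edges $xy$, and Breaker may direct them all the wrong way. We would like Maker to profit from any such bias. But a uniform bias is useless for a typical $T$, since it helps half of the edges of $T$ and hurts the other half.

Maker therefore exempts a sparse set $R$ of edges from the pairing and keeps it balanced. This set is designed so that $T$ can be placed in \emph{every} large bipartite subgraph in the following way: all edges which the bias would hurt lie in $R$, while the edges which it would help are spread evenly over the subgraph. To construct $R$ we use the linear protocol of Gay, Kerenidis and Wee \cite{GKW} for the conditional disclosure of secrets (see also \cite{BIKK}; the notion is from \cite{GIKM}). We prove the properties we need. In the end, either there is no substantial bias and the couples win, or there is one and Maker wins by using it.

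Two further ideas have predecessors. Gebauer \cite{Geb} serves several vertices at once in the biased clique game, and she plays in stages while discarding the few vertices which Breaker spoils in the meantime. Rahman and Watson \cite{RW} showed that tying two variables together can beat the Erd\H{o}s--Selfridge bound on specially constructed boards, when both players may choose both values.

\paragraph{Notation}
We treat both games at once. Let $\kappa=-1$ for the orientation game and $\kappa=1$ for the coloring game. Playing the edge $uv$ means choosing $A(u,v)=\kappa A(v,u)\in\{\pm1\}$. We put $A(v,v)=0$. The target is a function $T$ of the same kind on $[k]=\{1,\dots,k\}$, whose elements we call \emph{roles}. A copy of $T$ is an injection $\varphi$ with $A(\varphi(i),\varphi(j))=T(i,j)$ for all $i\ne j$. We call $T$ $p$-balanced if it takes each sign on at least $pk(k-1)$ ordered pairs. Every tournament is $\frac12$-balanced.

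A \emph{turn} is a move of Maker together with Breaker's reply. We write $L=\log n$. For a set $F$ of ordered pairs let $F(x)=\{w:(x,w)\in F\}$, and let $d_F(U,W)=|F\cap(U\times W)|/(|U||W|)$ be its density in the \emph{rectangle} $U\times W$. We omit braces around single elements. Asymptotic notation refers to $n\to\infty$ with $p$ fixed, and it is uniform in $T$ and in Breaker's play.

\section{Two Auxiliary Games}

The first lemma is a standard exponential weights argument. We fix an order of the two ends of each edge $e$, so that playing $e$ amounts to choosing a sign $a_e$.

\begin{lemm}\label{balance}
Let $E$ be a set of unplayed edges, let $\cF$ be a finite family of functions $E\to[-1,1]$, and let $0<\lambda\le\frac14$. Suppose that among the moves made in $E$, Maker makes the first and Breaker never makes two in a row. Then Maker can achieve that, once $E$ is exhausted, every $f\in\cF$ satisfies
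\[
\Big|\sum_{e\in E}f(e)a_e\Big|\le2\lambda\,|\mathrm{supp}\,f|+\lambda^{-1}\ln(2|\cF|).
\]
\end{lemm}

\begin{proof}
For $f\in\cF\cup-\cF$ let $w_f=\exp\big(\lambda\sum f(e)a_e-2\lambda^2\sum f(e)^2\big)$, where the sums run over the edges of $E$ played so far. Let $g(e)=\sum_fw_ff(e)$. Maker plays an edge $e$ with the largest $|g(e)|$, in such a way that $a_eg(e)\le0$.

For $|s|,|t|\le\frac14$ we have $e^{s+t-2s^2-2t^2}\le e^{s+t-(s+t)^2}\le1+s+t$. So if Breaker answers with $e'\in E$, then $\sum_fw_f$ grows by at most $\lambda(a_eg(e)+a_{e'}g(e'))\le0$. Without an answer in $E$ the second term is absent. Hence $w_f\le2|\cF|$ at the end, and the claim follows.
\end{proof}

The second lemma is a weighted relative of Beck's Advanced Weak Win Criterion \cite{Beck}. It concerns an ordinary Maker/Breaker game, in which the players claim elements and Maker starts.

\begin{lemm}\label{weak}
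Let $S,S'$ be independent samples from a probability distribution $\pi$ on the subsets of a board with at most $M$ elements. If
\[
\E\big[2^{|S\cap S'|}\mathbf 1_{|S\cap S'|\ge2}\big]\le\frac1{2M},
\]
then Maker can claim all elements of a set in the support of $\pi$, even if Breaker may pass.
\end{lemm}

\begin{proof}
Let $\Gamma(S,S')=M2^s$ if $S\cap S'$ currently has $s\ge2$ unclaimed elements, and let $\Gamma(S,S')=0$ otherwise. Maker maintains weights $u(S)\ge0$ and the value
\[
V(u)=\sum_Su(S)-\sum_{S,S'}\Gamma(S,S')u(S)u(S').
\]
Initially $u=\pi$, so $V\ge\frac12$. Before each move he replaces $u$ by a maximizer of $V$ over $\{u':0\le u'\le u\}$. Taking partial derivatives gives
\begin{equation}\label{kkt}
2\sum_{S'}\Gamma(S,S')u(S')\le1\qquad\text{whenever }u(S)>0.
\end{equation}
For distinct unclaimed $e,f$ let $u_e$ and $u_{ef}$ be the total weights of the sets containing $e$, respectively both $e$ and $f$. Let $Q_e$ be the sum of the terms $\Gamma(S,S')u(S)u(S')$ with $e\in S\cup S'$. By \eqref{kkt} we have $u_{ef}\le\frac1{8M}$ and $g(e):=u_e-Q_e\ge0$.

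Maker claims an $e$ with the largest $g(e)$ and doubles the weights of the sets containing $e$. If Breaker claims $f$, the sets containing $f$ get weight zero. The first sum in $V$ changes by $u_e-u_f-u_{ef}$. Each term of the second sum is multiplied by at most $1+\mathbf 1_{e\in S\cup S'}-\mathbf 1_{f\in S\cup S'}$, because $\Gamma(S,S')$ is at least halved if $e\in S\cap S'$. So $V$ grows by at least $g(e)-g(f)-u_{ef}\ge-\frac1{8M}$. If Breaker passes, it grows by at least $g(e)\ge0$.

Thus $V>0$ when the board is exhausted. Some set then has positive weight, and all its elements belong to Maker.
\end{proof}

\section{Preparing the Board}\label{sec:prep}

We fix $p$ and set
\[
\eta=\frac p{10^5},\qquad H=\lceil1/\eta\rceil,\qquad
\varepsilon_l=\frac{\eta}{1000}\Big(\frac\eta{40}\Big)^{H-l}\quad(0\le l\le H),\qquad c=\eta\varepsilon_0 .
\]
Let $k=\lfloor(2+c)L\rfloor$ and let $T$ be a $p$-balanced target on $[k]$. Furthermore let
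\[
m_l=\lfloor\varepsilon_lL\rfloor,\qquad\theta_l=k^{-40(H+1-l)},\qquad\delta=n^{-\eta},\qquad\xi=n^{-\eta/9}.
\]
Note that $2^{m_l}\le n^{\eta/1000}$, while $\theta_l=n^{-o(1)}$. Maker chooses disjoint vertex sets $X,Y,Z$ with
\[
|X|=\lfloor n/2\rfloor,\qquad|Y|=\lfloor n^{1-\eta}\rfloor,\qquad|Z|=\lfloor k^{-40}\theta_0n\rfloor .
\]
If Breaker starts, they are chosen to avoid his first edge. The strategy has three rounds, each consisting of complete turns. The first two are described in this section.

\paragraph{Round 1}
Maker plays the edges inside $Y$ and between $Y$ and $Z$, and then he forms couples. Let $\cC$ be a set of $N$ disjoint ordered pairs $\omega=(\omega^1,\omega^2)$ of vertices of $Y$. We call these pairs \emph{couples}, and we use the following terms.
\begin{itemize}
\item A couple $\omega$ \emph{splits} $W\subseteq Z$ if each of the four sign vectors $(A(\omega^a,z))_{a\le2}$ occurs for $|W|/4\pm\xi|Z|$ vertices $z\in W$.
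\item A couple $\omega$ \emph{splits} $W\subseteq\cC$ if each of the sixteen sign matrices $(A(\omega^a,\tau^b))_{a,b\le2}$ occurs for $|W|/16\pm\xi N$ couples $\tau\in W$.
\end{itemize}

\begin{lemm}\label{couples}
In at most $2|Y||Z|$ turns Maker can achieve that all edges inside $Y$ and between $Y$ and $Z$ are played, and that there are a sign $\sigma$ and a set $\cC$ of $N$ couples, $\frac14n^{1-4\eta}\le N\le n^{1-4\eta}$, such that:
\begin{itemize}
\item[(i)] $A(\omega^1,\omega^2)=\sigma$ for all $\omega\in\cC$;
\item[(ii)] every $W\subseteq Z$ is split by all but at most $n^\eta$ couples;
\item[(iii)] every $W\subseteq\cC$ is split by all but at most $\xi N$ couples;
\item[(iv)] the set $B$ of pairs $(x,\omega)\in X\times\cC$ for which $x\omega^1$ or $x\omega^2$ has been played satisfies $d_B(X,\cC)\le k^{-39}\theta_0$.
\end{itemize}
\end{lemm}

\begin{proof}
Maker applies Lemma \ref{balance} with $\lambda=\delta/8$ to the sums
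\[
\frac12\sum_{u,v\in Y}f(u)g(v)A(u,v)\qquad\text{and}\qquad\sum_{y\in Y,\,z\in Z}f(y)g(z)A(y,z),
\]
where $f$ and $g$ take values in $\{-1,0,1\}$. There are $e^{O(|Z|)}$ such sums. The first kind gives
\begin{equation}\label{YY}
\Big|\sum_{u,v\in Y}f(u)g(v)A(u,v)\Big|\le\delta|Y|^2 .
\end{equation}
A sum of the second kind is at most $\frac\delta4|\mathrm{supp}\,f||Z|+O(|Z|/\delta)$. Choosing $f$ suitably, we get for each $g:Z\to\{\pm1\}$ that
\begin{equation}\label{YZ}
\Big|\sum_{z\in Z}g(z)A(y,z)\Big|\le\delta|Z|\qquad\text{for all but }O(\delta^{-2})\text{ vertices }y\in Y.
\end{equation}
Breaker has made at most $2|Y||Z|$ moves. So the set $P$ of vertices in $Y$ with at most $4|Z|$ played edges to $X$ has size at least $|Y|/2$. Any couples from $P$ satisfy (iv).

Choose $N_0=\lfloor n^{1-4\eta}\rfloor$ independent uniform pairs $\omega_1,\dots,\omega_{N_0}\in P^2$. Each pair $\omega$ has three \emph{rows} in $\{\pm1\}^Z$, namely $A(\omega^1,\cdot)$, $A(\omega^2,\cdot)$ and their product. Two pairs \emph{conflict} if they share a vertex, or if their rows of the same kind have inner product larger than $\delta|Z|$ in absolute value. By \eqref{YZ} this has probability $O(\delta^{-2}/|Y|)$. Hence we expect $O(\delta N_0)$ pairs which are in a conflict or have $\omega^1=\omega^2$.

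For nonempty $e\subseteq\{1,2\}^2$ define the matrix $M_e(s,t)=\prod_{(a,b)\in e}A(\omega_s^a,\omega_t^b)$. Let $s,s',t,t'$ be distinct and fix $(a,b)\in e$. Condition on all sampled vertices except $u=\omega_s^a$ and $v=\omega_t^b$. Then $M_e(s,t)M_e(s,t')M_e(s',t)M_e(s',t')$ has the form $f(u)g(v)A(u,v)$, so its expectation is $O(\delta)$ by \eqref{YY}. Therefore $\E\,\mathrm{tr}\big((M_eM_e^{\top})^2\big)=O(\delta N_0^4)$.

By Markov's inequality we can fix a sample with $O(\delta N_0)$ defective pairs in which all fifteen matrices have operator norm $O(\delta^{1/4}N_0)$. Delete the defective pairs, and keep those with the more frequent value $\sigma$ of $A(\omega^1,\omega^2)$. This defines $\cC$ and gives (i).

For $W\subseteq\cC$, the norm bound shows that $|\sum_{\omega_t\in W}M_e(s,t)|>\delta^{1/8}N_0$ for only $O(\delta^{1/8}N_0)$ indices $s$. Expanding the indicator of a sign matrix as a product of four factors $(1\pm A)/2$ gives (iii).

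For $W\subseteq Z$, suppose that $t$ rows of the same kind have sum over $W$ larger than $2\sqrt\delta|Z|$ in absolute value. Adding them with suitable signs and using Cauchy--Schwarz, we get $2\sqrt\delta\,t\le\sqrt{t+\delta t^2}$, that is, $t\le\frac1{3\delta}$. The same expansion now gives (ii).
\end{proof}

\paragraph{The reserved edges}
Let $\nu=\lceil\sqrt k\rceil$ and $q=k^{20}$. We identify $[k]$ with a subset of $[\nu]^2$ and write $j=(j',j'')$. For a sign $s$ and a role $i$ let $D_i^s$ be the $\nu\times\nu$ matrix whose entry at $j$ is $1$ if $j$ is a role with $T(i,j)=s$, and $0$ otherwise.

A \emph{left label} is a pair $(i,a)\in[k]\times\Z_q^\nu$. A \emph{right label} is a triple $(j,w,b)\in[k]\times\Z_q^\nu\times\Z_q$. The first entry of a label is its role. The numbers $K_1$ and $K_2$ of left and right labels are $2^{O(\sqrt k\log k)}=n^{o(1)}$. Define
\[
\zeta_s\big((i,a),(j,w,b)\big)=(D_i^sw)_{j'}+b-a_{j'}\in\Z_q .
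\]
For a \emph{seed} $(r,r',\rho)\in\Z_q^\nu\times\Z_q^\nu\times\Z_q$ we assign to the roles the labels
\[
\alpha_i=(i,\;D_i^sr+r'),\qquad\beta_j=(j,\;r+\rho e_{j''},\;r'_{j'}),
\]
where $e_{j''}$ is a unit vector. This is the protocol of \cite{GKW}, with the secret $\rho$ chosen at random.

\begin{obse}\label{cds}
Fix $s$ and choose the seed uniformly. Then each $\alpha_i$ and each $\beta_j$ is uniform among the labels with its role. If $T(i,j)=s$, then $\alpha_i$ and $\beta_j$ are independent. If $T(i,j)=-s$, then $\zeta_s(\alpha_i,\beta_j)=0$. In both cases every value of $(\alpha_i,\beta_j)$ has probability at most $qk^2/(K_1K_2)$.
\end{obse}

\noindent
Indeed, uniformity is clear, and substitution gives $\zeta_s(\alpha_i,\beta_j)=\rho D_i^s(j)$. The two labels together with $\rho$ determine $r$ and then $r'$. So each value of $(\alpha_i,\beta_j)$ comes from at most $q$ of the $q^{2\nu+1}=K_1K_2/k^2$ seeds. If $D_i^s(j)=1$, the labels also determine $\rho$, and seeds correspond bijectively to pairs of labels with roles $i$ and $j$.

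A \emph{labeling} gives each vertex of $X$ a left label and each couple a right label. For $S\subseteq X$ or $S\subseteq\cC$ let $S_{g,\ell}$ be the set of elements of $S$ which have label $\ell$ in the $g$-th labeling.

\begin{lemm}\label{labels}
There are $k^{12}$ labelings and a set $R_0\subseteq X\times\cC$ with the following properties.
\begin{itemize}
\item[(i)] For every $S\subseteq X$, the average of $\big|K_1|S_{g,\ell}|-|S|\big|$ over all $g$ and all left labels $\ell$ is at most $k^{-5}|S|+2\sqrt n$. The same holds for $S\subseteq\cC$, with right labels and $K_2$.
\item[(ii)] Let $R$ be the set of pairs $(x,\omega)$ whose labels satisfy $\zeta_s=0$ for some labeling and some sign $s$. Then $d_R(X,\cC)\le k^{-7}$.
\item[(iii)] Every rectangle $U\times W\subseteq X\times\cC$ contains $|U||W|/100\pm n^{3/2}$ pairs of $R_0$.
\end{itemize}
\end{lemm}

\begin{proof}
Choose all labels independently and uniformly. Part (i) is trivial for $|S|<\sqrt n$. For larger $S\subseteq X$ note that $\sum_{g,\ell}\big||S_{g,\ell}|-|S|/K_1\big|$ is the maximum of $2^{k^{12}K_1}$ sums, one for each way of resolving the absolute values. Each of them is a sum of $k^{12}|S|$ independent centered variables with ranges of length at most $2$. By Hoeffding's inequality it exceeds $k^7|S|$ with probability at most $e^{-k^2|S|/2}$. There are at most $n^{|S|}$ sets of the same size, so a union bound gives (i) with probability $1-o(1)$. Subsets of $\cC$ are treated in the same way.

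Since $\zeta_s$ of two random labels is uniform, the expected density of $R$ is at most $2k^{12}/q=2k^{-8}$. This gives (ii) with probability $1-o(1)$. For (iii), put each pair into $R_0$ independently with probability $\frac1{100}$, and apply Hoeffding's inequality to the at most $2^n$ rectangles.
\end{proof}

\paragraph{Round 2}
Maker chooses $m_0$ disjoint ordered pairs of roles $J_1^*,\dots,J_{m_0}^*$ on which $T$ equals $\sigma$. A greedy choice works, since fewer than $2m_0$ roles meet fewer than $pk(k-1)$ ordered pairs. Let $I_0^*$ consist of $\lceil k/3\rceil$ further roles, and let $I^*$ be the set of remaining roles. He divides $X$ into almost equal parts $X_i^*$ ($i\in I^*$) and $\cC$ into almost equal parts $\cC_1^*,\dots,\cC_{m_0}^*$. For $x\in X_i^*$, $\omega\in\cC_t^*$ and $J_t^*=(j^1,j^2)$, the edge $x\omega^a$ is called \emph{right} if $A(x,\omega^a)=T(i,j^a)$, and \emph{wrong} if it has the other sign.

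A pair $(x,\omega)\notin B\cup R\cup R_0$ is \emph{linked}. Let $E$ be the set of edges $x\omega^1$ with $(x,\omega)\in(R\cup R_0)\setminus B$. Until all edges between $X$ and the couples are played, Maker follows the first applicable rule.
\begin{enumerate}
\item Suppose that Breaker has just played the first of the two edges of a linked pair $(x,\omega)$. If he played $x\omega^1$, Maker makes $x\omega^2$ right. If he played $x\omega^2$, Maker makes $x\omega^1$ wrong.
\item If $E$ is not exhausted, Maker plays there according to Lemma \ref{balance}. He uses $\lambda=n^{-1/2}$ and the indicator functions of all rectangles in $X\times\cC$.
\item If some edge $x\omega^2$ is unplayed, he makes it right. Otherwise he plays any remaining edge $x\omega^1$.
\end{enumerate}
This takes at most $2|X|N$ turns. Afterwards we have:
\begin{equation}\label{link}
\text{if $(x,\omega)$ is linked and $x\omega^1$ is right, then $x\omega^2$ is right.}
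\end{equation}
Let $G_s=\{(x,\omega):A(x,\omega^1)=s\}$. In every rectangle, the numbers of edges of $E$ with the two signs differ by $O(n^{3/2})$. Hence for both signs $s$ and all rectangles with $|U||W|\ge n^{2-5\eta}$,
\begin{equation}\label{neutral}
d_{G_s}(U,W)\ge\tfrac12\big(d_{R\cup R_0}(U,W)-d_B(U,W)\big)-n^{-1/3}.
\end{equation}

\paragraph{Plans}
Only now does Maker decide where the copy of $T$ will lie.

\begin{defi}
A \emph{plan} consists of the following data.
\begin{itemize}
\item Numbers $h\in\{1,2\}$ and $m\in\{m_0,\dots,m_H\}$.
\item A partition of $[k]$ into sets $I$, $I_0$ and $h$-tuples $J_t=(j_t^a)_{a\le h}$, $1\le t\le m$, with $|I_0|=\lceil\frac{2k}{3h}\rceil$. If $h=2$ we require $T(j_t^1,j_t^2)=\sigma$.
\item Disjoint sets $X_i\subseteq X$ $(i\in I)$ with $|X_i|\ge2^{-\eta m}n$, and disjoint sets $\cC_1,\dots,\cC_m\subseteq\cC$ with $|\cC_t|\ge2^{-m}N$.
\end{itemize}
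\end{defi}

\noindent
The roles in $I$ will be embedded in $X$ and those in $I_0$ in $Z$. The roles in $J_t$ will be taken by the first $h$ vertices of a couple from $\cC_t$. Let $G$ be the set of pairs $(x,\omega)\in X_i\times\cC_t$, over all $i$ and $t$, with $A(x,\omega^a)=T(i,j_t^a)$ for all $a\le h$. A rectangle $U\times W\subseteq X_i\times\cC_t$ is \emph{faithful} if $|U|\ge2^{-10m}n$, $|W|\ge2^{-10m}N$, and
\[
|d_F(x,W)-d_F(x,\cC_t)|\le\sqrt\xi\qquad\text{for all $x\in U$ and $F\in\{G,B,R\}$.}
\]

\begin{defi}
A plan is \emph{good} if there are numbers $\gamma_{it}>0$ with
\begin{equation}\label{budget}
\sum_{i\in I}\sum_{t=1}^m\gamma_{it}\le m\big(h|I|-(h-1)L-100\eta L\big)
\end{equation}
such that every faithful rectangle $U\times W\subseteq X_i\times\cC_t$ satisfies:
\begin{itemize}
\item[(G1)] $d_G(U,\omega)\ge\frac1{256}$ for all but at most $k^{-2}|W|$ couples $\omega\in W$;
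\item[(G2)] the average of $-\log\max\{d_G(U,\omega),\frac1{256}\}$ over $\omega\in W$ is at most $\gamma_{it}$.
\end{itemize}
\end{defi}

\noindent
In a random position $\gamma_{it}$ would be about $h$. So \eqref{budget} asks for a gain over random play which, for $h=2$, also pays the $L$ bits lost by using a couple.

\begin{lemm}\label{exists}
After Round 2 there is a good plan.
\end{lemm}

\begin{lemm}\label{wins}
If there is a good plan after Round 2, then Maker can force a copy of $T$.
\end{lemm}

\noindent
We prove these lemmas in the next two sections. They imply our lower bounds at once.

\paragraph{Proof of Theorems \ref{main} and \ref{color}}
By Lemmas \ref{exists} and \ref{wins}, Maker wins for every $p$-balanced target on $\lfloor(2+c)L\rfloor$ vertices. For $\kappa=1$ this is Theorem \ref{color}. For $\kappa=-1$ and $p=\frac12$ it is Theorem \ref{main}, since a smaller tournament can be extended to one of this order. \hfill$\qed$

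\section{Finding a Good Plan}

In this section we prove Lemma \ref{exists}. For $0\le l\le H$ call a rectangle $U\times W\subseteq X\times\cC$ \emph{$l$-admissible} if
\[
|U|\ge2^{-20m_l}|X|,\qquad|W|\ge2^{-20m_l}N,\qquad d_B(U,W)\le\theta_l .
\]
The whole of $X\times\cC$ is $0$-admissible, and an $l$-admissible rectangle is $(l+1)$-admissible. By \eqref{neutral} and Lemma \ref{labels}(iii), every admissible rectangle satisfies, for both signs $s$,
\begin{equation}\label{floor}
d_{G_s}(U,W)\ge\tfrac1{256},\qquad\text{and}\qquad d_{G_s}(U,W)\ge\tfrac12-\tfrac1k\quad\text{if }U\times W\subseteq R.
\end{equation}
Let $d_l$ be the maximum of $d_{G_s}(U,W)$ over both signs and all $l$-admissible rectangles. Then $d_0\le d_1\le\dots\le d_H\le1$.

We call $W'\subseteq W$ \emph{substantial} if $|W'|\ge k^{-3}|W|$. If $d_G(U,W')\ge b$ for all substantial $W'\subseteq W$, then fewer than $k^{-3}|W|$ couples $\omega\in W$ have $d_G(U,\omega)<b$. The same is true with the inequalities for $b$ reversed. We use this repeatedly.

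\paragraph{Case 1: $d_0\le0.51$.}
Here Maker uses both vertices of the couples. Let $h=2$ and $m=m_0$, and take $I^*$, $I_0^*$, $J_t^*$ and $\cC_t^*$ from Round 2. Let $X_i$ be the set of $x\in X_i^*$ with
\[
d_B(x,\cC)\le k^{-37}\theta_0\qquad\text{and}\qquad d_R(x,\cC)\le k^{-5}.
\]
By Lemmas \ref{couples}(iv) and \ref{labels}(ii), at most $2k^{-2}|X|$ vertices violate these conditions. So $|X_i|\ge|X|/(2k)$, and we have a plan.

Let $U\times W$ be faithful and let $W'\subseteq W$ be substantial. As $|\cC_t|\ge N/k$, we have
\[
d_B(U,W')\le k^3(k^{-36}\theta_0+\sqrt\xi)\le\theta_0,\qquad d_R(U,W')\le k^3(k^{-4}+\sqrt\xi)=o(1).
\]
Thus $U\times W'$ is $0$-admissible, and $x\omega^1$ is right for at least a $0.49$ fraction of its pairs. Only a fraction $0.01+o(1)$ of its pairs are not linked. By \eqref{link} we get $d_G(U,W')\ge0.47$.

Since $\log(1/0.47)<1.09$, conditions (G1) and (G2) hold with $\gamma_{it}=1.1$. Finally $|I|\ge1.3L$, so $1.1|I|\le2|I|-1.17L$. This gives \eqref{budget}.

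\paragraph{Case 2: $d_0>0.51$.}
Here Maker uses the bias. Since $H\ge1/\eta$, there is an $l<H$ with $d_{l+1}\le d_l+\eta$. Put $d=d_l$, $h=1$ and $m=m_{l+1}$. Fix a sign $s$ and an $l$-admissible rectangle $U^*\times W^*$ with $d_{G_s}(U^*,W^*)=d$. Let
\[
U'=\{x\in U^*:\ d_{G_s}(x,W^*)\ge d-\eta,\ \ d_B(x,W^*)\le k\theta_l\}.
\]
The first condition holds for at least an $\eta$ fraction of $U^*$, and the second fails for at most a $1/k$ fraction. So $|U'|\ge\frac\eta2|U^*|$.

Choose a partition of $[k]$ into $I,I_0,J$ with $|J|=m$ and $|I_0|=\lceil2k/3\rceil$ such that $T(i,j)=s$ for at least $pm|I|$ pairs $(i,j)\in I\times J$. A random partition achieves this on average. We use the elements of $J$ as the $1$-tuples of the plan and as their indices.

Now choose one of the labelings and a seed, independently and uniformly, and form the labels $\alpha_i,\beta_j$ for the sign $s$. For $i\in I$ let $X_i'$ be the set of $x\in U'$ with label $\alpha_i$. For $j\in J$ let $\cC_j$ be the set of $\omega\in W^*$ with label $\beta_j$. These sets are disjoint, and by Observation \ref{cds},
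\begin{equation}\label{inR}
X_i'\times\cC_j\subseteq R\qquad\text{whenever }T(i,j)=-s.
\end{equation}
Put $u=|U'|/K_1$ and $w=|W^*|/K_2$. The labels with a given role form a $1/k$ fraction of all labels. So Lemma \ref{labels}(i) gives, for every $S\subseteq W^*$,
\begin{equation}\label{sample}
\E\big||X_i'|-u\big|\le2k^{-4}u,\qquad\E\big||S\cap\cC_j|-|S|/K_2\big|\le2k^{-4}w .
\end{equation}
In particular, with probability $1-o(1)$ all $|X_i'|$ are $(1\pm\eta)u$ and all $|\cC_j|$ are $(1\pm\eta)w$.

We discard $x\in X_i'$ if one of the following holds for some $j\in J$:
\begin{itemize}
\item[(a)] $T(i,j)=s$ and $|G_s(x)\cap\cC_j|<(d-2\eta)w$;
\item[(b)] $|B(x)\cap\cC_j|>k^{26}\theta_lw$.
\end{itemize}
Fix $x\in U'$ and $i,j$ with $T(i,j)=s$. Given the labeling, the event $x\in X_i'$ has probability at most $k/K_1$, and it is independent of $\beta_j$ by Observation \ref{cds}. Applying \eqref{sample} to $S=G_s(x)\cap W^*$, we see that $x\in X_i'$ and (a) hold together with probability at most $(k/K_1)\cdot2k^{-4}/\eta$. Summing over $x,i,j$ shows that we expect to discard $O(u/k)$ vertices because of (a).

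By the last part of Observation \ref{cds}, the expected number of pairs of $B$ in $X_i'\times\cC_j$ is at most $k\theta_l\cdot qk^2\cdot uw=k^{23}\theta_luw$. So we expect to discard at most $u/k$ vertices in total because of (b).

We can therefore fix the labeling and the seed so that all the size estimates hold and each $X_i'$ retains a set $X_i$ of at least $u/2$ vertices. Since $20\varepsilon_l=\eta\varepsilon_{l+1}/2$ and $K_1,K_2=n^{o(1)}$, we have $|X_i|\ge2^{-\eta m}n$ and $|\cC_j|\ge2^{-m}N$. So we have a plan.

Let $U\times W\subseteq X_i\times\cC_j$ be faithful. For substantial $W'\subseteq W$ we have
\[
d_B(U,W')\le k^3(2k^{26}\theta_l+\sqrt\xi)\le\theta_{l+1},
\]
so $U\times W'$ is $(l+1)$-admissible. Now \eqref{floor} gives (G1). If $T(i,j)=-s$, then \eqref{floor} and \eqref{inR} give (G2) with $\gamma_{ij}=1+\eta$.

Suppose that $T(i,j)=s$. Then $G=G_s$ on $U\times W$. As (a) fails for the vertices of $U$, and by faithfulness,
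\[
d_G(U,W)\ge\frac{d-2\eta}{1+\eta}-\sqrt\xi\ge d-4\eta .
\]
On the other hand $d_{l+1}\le d+\eta$. Hence all but $2k^{-3}|W|$ couples $\omega\in W$ satisfy $\frac1{256}\le d_G(U,\omega)\le d+\eta$. On this interval, convexity gives $-\log y\le-\log(d+\eta)+20(d+\eta-y)$. So the average in (G2) is at most
\[
-\log0.51+100\eta+o(1)<0.98,
\]
and we take $\gamma_{ij}=0.98$.

Altogether $\sum\gamma_{ij}\le m|I|(1+\eta-0.02p)$. Since $|I|\ge0.6L$ and $\eta=p/10^5$, this is at most $m(|I|-100\eta L)$, which is \eqref{budget}. This proves Lemma \ref{exists}. \hfill$\qed$

\section{Building the Target}

In this section we prove Lemma \ref{wins}. Fix a good plan and let $k'=|I\cup I_0|=k-hm$. We construct a random map $\varphi$ on $I\cup I_0$, together with couples for the other roles, such that all edges at the couples already agree with $T$. We then show that $\varphi$ is spread widely enough for Lemma \ref{weak}. The construction takes place in Maker's head and involves no moves.

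\paragraph{Choosing the couples}
Divide $Z$ into almost equal parts $Z_i$ ($i\in I_0$). We maintain candidate sets $U_i$ for $i\in I\cup I_0$, and $W_u$ for the tuples not yet embedded. Initially $U_i=X_i$ for $i\in I$, $U_i=Z_i$ for $i\in I_0$, and $W_u=\cC_u$.

In step $t=1,\dots,m$ call a couple $\omega$ \emph{erratic} for $x\in X$ if it fails to split one of the sets $F(x)\cap W_u$ with $u>t$ and $F\in\{G,B,R\}$. A couple $\omega\in W_t$ is \emph{acceptable} if
\begin{itemize}
\item[(A1)] it splits all $U_i$ with $i\in I_0$ and all $W_u$ with $u>t$;
\item[(A2)] for each $i\in I$ it is erratic for at most $\sqrt\xi|U_i|$ vertices of $U_i$;
\item[(A3)] $d_G(U_i,\omega)\ge\frac1{256}$ for all $i\in I$, and $-\sum_{i\in I}\log d_G(U_i,\omega)\le(1+\eta)\sum_{i\in I}\gamma_{it}$.
\end{itemize}
We choose $\omega_t$ uniformly among the acceptable couples and update the sets as follows.
\begin{itemize}
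\item For $i\in I$, keep those $x\in U_i$ with $(x,\omega_t)\in G$ for which $\omega_t$ is not erratic.
\item For $i\in I_0$, keep those $z\in U_i$ with $A(\omega_t^a,z)=T(j_t^a,i)$ for all $a\le h$.
\item For $u>t$, keep those $\tau\in W_u$ with $A(\omega_t^a,\tau^b)=T(j_t^a,j_u^b)$ for all $a,b\le h$.
\end{itemize}

\begin{lemm}\label{greedy}
In every step there are at least $n^{1-5\eta}$ acceptable couples. The final sets always satisfy $|U_i|\ge2^{-10m}n$ and
\[
\sum_{i\in I\cup I_0}\log\frac n{|U_i|}\le\Lambda:=m\big(hk'-(h-1)L-90\eta L\big).
\]
\end{lemm}

\begin{proof}
We use induction on the steps. Recall that $\xi=n^{-\eta/9}$ and $2^m\le n^{\eta/1000}$. By (A1), a step multiplies $|W_u|$ by $(1+o(1))2^{-h^2}$, and it multiplies $|U_i|$ by $(1+o(1))2^{-h}$ for $i\in I_0$. By (A2) and (A3), it multiplies $|U_i|$ by $(1-o(1))d_G(U_i,\omega_t)\ge2^{-9}$ for $i\in I$. Thus $|W_u|\ge2^{-6m}N$ and $|U_i|\ge2^{-10m}n$ throughout.

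If $x$ survives a step, then the chosen couple splits both $W_u$ and $F(x)\cap W_u$. So $d_F(x,W_u)$ changes by $O(2^{6m}\xi)$ in this step, and by at most $\sqrt\xi$ in total. Hence in step $t$ all rectangles $U_i\times W_t$ with $i\in I$ are faithful.

By (G2) and Markov's inequality, at least an $\eta/(1+\eta)$ fraction of the couples $\omega\in W_t$ satisfy
\[
-\sum_{i\in I}\log\max\{d_G(U_i,\omega),\tfrac1{256}\}\le(1+\eta)\sum_{i\in I}\gamma_{it}.
\]
By (G1), at most $|W_t|/k$ of them violate (A3). By Lemma \ref{couples}, at most $kn^\eta+m\xi N$ couples violate (A1). Each $x$ has at most $3m\xi N$ erratic couples, so at most $3mk\sqrt\xi N$ couples violate (A2). These numbers are $o(|W_t|)$. Therefore at least $\frac\eta2|W_t|\ge n^{1-5\eta}$ couples are acceptable.

Finally, the roles in $I_0$ contribute $hm|I_0|+o(L^2)$ to the sum in the lemma. The roles in $I$ contribute at most $\eta m|I|+(1+\eta)\sum\gamma_{it}+o(L^2)$. By \eqref{budget} the total is at most
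\[
m\big(hk'-(h-1)L-100\eta L+3\eta k\big)+o(L^2)\le\Lambda.\qedhere
\]
\end{proof}

\paragraph{Overlaps}
After the last step choose $\varphi(i)\in U_i$ uniformly and independently for $i\in I\cup I_0$. Together with $j_t^a\mapsto\omega_t^a$ this is an injection defined on $[k]$. All its edges with an end in a couple agree with $T$; for the edge inside a couple this is Lemma \ref{couples}(i). Let $\varphi'$ come from an independent run of the whole process. For $Q\subseteq I\cup I_0$ let $P_Q$ be the probability that $\varphi$ and $\varphi'$ agree on $Q$.

\begin{lemm}\label{overlap}
$\displaystyle\sum_{|Q|\ge3}2^{\binom{|Q|}2}P_Q=o(n^{-2})$.
\end{lemm}

\begin{proof}
Write $b=|Q|$. We always have $P_Q\le(2^{10m}/n)^b$. So the sets of size $b$ contribute at most $(k2^{10m}2^{b/2}/n)^b$. This is at most $n^{-0.9b}$ for $3\le b<100$, and at most $n^{-0.03b}$ for $100\le b\le0.95k$. The sum over these $b$ is $o(n^{-2})$.

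Now let $b>0.95k$, and put $Q_0=Q\cap I_0$. Then $h|Q_0|\ge(\frac23-\frac1{10})k\ge1.1L$. Let $U_i$ and $U_i'$ be the final candidate sets of the two runs. By Lemma \ref{greedy},
\begin{equation}\label{PQ}
P_Q=\E\prod_{i\in Q}\frac{|U_i\cap U_i'|}{|U_i||U_i'|}\le2^\Lambda n^{-b}\,\E\prod_{i\in Q_0}\frac{|U_i\cap U_i'|}{|U_i|}.
\end{equation}
Fix the first run and expose the couples $\omega_1',\dots,\omega_m'$ of the second run one by one. For $i\in Q_0$ we maintain a set $V_i\supseteq U_i\cap U_i'$, starting from $V_i=U_i$. If $\omega_t'$ splits all current sets $V_i$, we keep in each $V_i$ only the vertices which pass the test of step $t$ in the second run. Otherwise we change nothing.

The sets $V_i$ keep size at least $2^{-13m}n$, which is much larger than $\xi|Z|$. So in the first case $\prod|V_i|$ is multiplied by $\big((1+o(1))2^{-h}\big)^{|Q_0|}\le1/n$. By Lemmas \ref{couples}(ii) and \ref{greedy}, the second case has conditional probability at most $kn^\eta\cdot n^{-1+5\eta}$. Each step therefore multiplies $\prod|V_i|$ by at most $n^{-1+7\eta}$ in conditional expectation. Hence the last expectation in \eqref{PQ} is at most $2^{-(1-7\eta)mL}$.

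The function $b^2/2-bL$ is increasing for $b\ge L$. Using $b\le k'=k-hm$ we obtain
\begin{align*}
\log\big(2^{\binom b2}P_Q\big)&\le\frac{k'^2}2-k'L+\Lambda-(1-7\eta)mL\\
&=\frac{k'^2}2+hmk'-kL-83\eta mL\\
&\le\frac{k^2}2-kL-83\eta mL\ \le\ 2cL^2-83\eta mL .
\end{align*}
As $c=\eta\varepsilon_0$ and $m\ge m_0$, this is at most $-cL^2$. There are at most $2^k$ sets $Q$, so their total contribution is $o(n^{-2})$.
\end{proof}

\paragraph{Round 3}
Rounds 1 and 2 lasted $O(n^{2-\eta})$ turns. A given edge joins two vertices of the image of $\varphi$ with probability at most $(2^{10m}/n)^2$. Hence with probability $1-o(1)$ all $\binom{k'}2$ edges in the image of $\varphi$ are still unplayed. Let $\pi$ be the distribution of this edge set, conditioned on that event.

Two such edge sets share at least two edges only if the two maps agree on a set $Q$ of at least three roles. If $Q$ is the set of all roles on which they agree, they share exactly $\binom{|Q|}2$ edges. By Lemma \ref{overlap}, the distribution $\pi$ satisfies the hypothesis of Lemma \ref{weak} with $M=n^2$.

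Maker applies that lemma to the unplayed edges between different sets among the $X_i$ and $Z_i$. Whenever he claims an edge $uv$ with $u$ in the set of role $i$ and $v$ in the set of role $i'$, he puts $A(u,v)=T(i,i')$. He claims all edges in the image of some possible outcome $\varphi$. Together with the couples of a run producing $\varphi$, this is a copy of $T$. Lemma \ref{wins} is proved. \hfill$\qed$

\section{A Strategy for Breaker}

We now prove Theorem \ref{upper}. It suffices to consider $k=\lceil3.96L\rceil$. The weights below are close to those of Rahman and Watson \cite{RW}. The saving comes from describing some vertices through the history of the game, as Conlon, Fox, Grinshpun and He \cite{CFGH} do for query problems.

A \emph{step} is a move of Breaker together with Maker's reply, if there is one. An opening move by Maker belongs to no step. A \emph{description} consists of a set $S\subseteq[k]$, an injection $\varphi$ from $[k]\setminus S$ to the vertices, and an instruction $(i,j,b)\in[k]^2\times\{1,2\}$ for each $v\in S$.

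The instruction is carried out as follows. Suppose that $\varphi(i)$ and $\varphi(j)$ are defined at the start of a step, and that $\varphi(i)\varphi(j)$ is one of two edges played in it. Then after this step $\varphi(v)$ is defined to be the $b$-th end of the other edge. If $\varphi$ ceases to be injective, the description and its weight are frozen.

Each description starts with weight $n^{-(k-|S|)}$. The total weight is then at most $2^k(2k^2)^k=2^{o(L^2)}$. An edge is \emph{tracked} by a description if both its ends are in the image of $\varphi$ at the start of the step in which it is played. Let $\chi(e)=1$ if $e$ is tracked and agrees with $T$, let $\chi(e)=-1$ if it is tracked and disagrees, and let $\chi(e)=0$ otherwise. A step with edges $e,f$ multiplies the weight by
\[
1+\tfrac12\chi(e)+\tfrac12\chi(f)\ \ge\ 0,
\]
where the last term is omitted if there is no reply.

The total weight thus changes by $a_eg(e)+a_fg(f)$, where the function $g$ is known at the start of the step. Breaker plays an edge with the largest $|g(e)|$, in such a way that $a_eg(e)\le0$. Then the total never increases, and every description has final weight at most $2^{o(L^2)}$.

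Suppose that a copy of $T$ appears nevertheless. We identify its vertices with their roles. A \emph{double} is a step both of whose edges lie in the copy. Edges of the copy which are in no double are \emph{single}; let their number be $yL^2$. Note that $k^2/4-kL=(-0.0396+o(1))L^2$.

First describe the copy with $S=\emptyset$. Each double multiplies the weight by $2$, and each single edge other than an opening move multiplies it by $\frac32$. Hence
\[
-0.0396+\big(\log\tfrac32-\tfrac12\big)y\le o(1),
\]
which gives $y\le0.48$.

Next let $s=\lfloor L/2\rfloor$. Start with $S=C=\emptyset$ and scan the doubles in the order of play, until $|S|=s$. Suppose that some $v\notin C$ lies in exactly one edge of the current double, and let $ij$ be the other edge. Then we \emph{use} this double: we add $v$ to $S$, give it the instruction which identifies it from $ij$, and add $v,i,j$ to $C$. If there is no such $v$, we skip the double.

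The scan reaches $|S|=s$. Otherwise every edge of a skipped double would meet $C$, and at most $3sk+2s\le6L^2$ edges would lie in doubles. But the number of these edges is $\binom k2-yL^2>7L^2$.

Let $\varphi$ name the true vertices of the roles outside $S$. When a double is used, each of $i,j$ either entered $S$ earlier or never enters it. So all instructions are carried out correctly.

Consider an edge $vu$ of the copy played no later than the step in which $v$ enters $S$. It is single, or it lies in a used double, or it lies in an earlier skipped double. In the last case $v$ belongs to both edges of that double, so $u$ was already in $C$. When the $r$-th element enters $S$ we have $|C|\le3(r-1)$. Hence all but at most $yL^2+2s+\frac32s^2$ edges of the copy are tracked. Each tracked edge contributes a factor of at least $\sqrt2$. The logarithm of the final weight is therefore at least
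\begin{align*}
&-(k-s)L+\tfrac12\Big(\tbinom k2-yL^2-2s-\tfrac32s^2\Big)\\
&\qquad\ge\big(-0.0396+0.5-0.24-0.1875-o(1)\big)L^2>0.03L^2 .
\end{align*}
This contradiction proves Theorem \ref{upper}. \hfill$\qed$

\begin{thebibliography}{99}

\bibitem{Beck}
J. Beck, \emph{Combinatorial Games: Tic-Tac-Toe Theory}, Cambridge University Press, 2008.

\bibitem{BIKK}
A. Beimel, Y. Ishai, R. Kumaresan and E. Kushilevitz, On the cryptographic complexity of the worst functions, \emph{Theory of Cryptography (TCC 2014)}.

\bibitem{BKS}
I. Ben-Eliezer, M. Krivelevich and B. Sudakov, Biased orientation games, \emph{Discrete Math.} 312 (2012); arXiv:1107.1844.

\bibitem{CGL}
D. Clemens, H. Gebauer and A. Liebenau, The random graph intuition for the tournament game, \emph{Combin. Probab. Comput.} 25 (2016); arXiv:1307.4229.

\bibitem{CFGH}
D. Conlon, J. Fox, A. Grinshpun and X. He, Online Ramsey numbers and the subgraph query problem, arXiv:1806.09726.

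\bibitem{ES}
P. Erd\H{o}s and J. L. Selfridge, On a combinatorial game, \emph{J. Combin. Theory Ser. A} 14 (1973), 298--301.

\bibitem{GKW}
R. Gay, I. Kerenidis and H. Wee, Communication complexity of conditional disclosure of secrets and attribute-based encryption, \emph{Advances in Cryptology (CRYPTO 2015)}.

\bibitem{Geb}
H. Gebauer, A strategy for Maker in the clique game which helps to tackle some open problems by Beck, arXiv:0909.4362.

\bibitem{GIKM}
Y. Gertner, Y. Ishai, E. Kushilevitz and T. Malkin, Protecting data privacy in private information retrieval schemes, \emph{J. Comput. System Sci.} 60 (2000).

\bibitem{RW}
M. L. Rahman and T. Watson, Erd\H{o}s--Selfridge theorem for nonmonotone CNFs, arXiv:2201.00968.

\end{thebibliography}

\end{document}
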